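\documentclass[12pt,centertags,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[a4paper,width=16.5cm,top=3cm,bottom=3cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\dd}{{\rm d}}
\newcommand{\HS}{{\rm HS}}
\newcommand{\oL}{\mathcal{L}}
\newcommand{\oC}{\mathcal{C}}
\newcommand{\oE}{\mathcal{E}}
\newcommand{\oQ}{\mathcal{Q}}
\newcommand{\oT}{\mathcal{T}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sk}{\mathsf{k}}
\newcommand{\tG}{\widetilde{G}}
\newcommand{\lp}{\langle}
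\newcommand{\rp}{\rangle}

\title[Central limit theorem for the Green energy]{A short proof of the central limit theorem for the Green energy of Bergman determinantal point processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Wu proved that the Green energy of the $N$-point Bergman determinantal process on a compact Riemann surface is asymptotically Gaussian, with mean $\frac12N\log N+O(N)$ and variance $(\log 2-\pi^2/24)N+O(\log^2N)$. We give a short proof, which also lowers the last error term to $O(1)$. The variance is obtained from Parseval's identity for Slater determinants and a comparison with the heat semigroup. The same two tools show that the long-range part of the Green function is negligible, and the cumulants of the short-range part need no cancellation.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

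\section{Introduction}

A determinantal point process with a projection kernel describes the positions of free fermions: its density is the squared modulus of a Slater determinant. We refer to \cite{HKPV} for the general theory. When the one-particle states are the holomorphic sections of a high power of a positive line bundle, the kernel is the Bergman kernel, and Berman \cite{Ber} showed that regular linear statistics are asymptotically Gaussian. Recently, Wu \cite{Wu} obtained a central limit theorem for the Green energy on a Riemann surface, a pair statistic that is both singular and of long range. The purpose of this paper is to give a simpler proof of that result.

\medskip

Let $(\oL,\mathfrak h)$ be a Hermitian holomorphic line bundle with strictly positive curvature over a compact Riemann surface $X$, and put $\omega:=c_1(\oL,\mathfrak h)/\deg\oL$, so that $\int_X\omega=1$. Let $s_1,\dots,s_N$ be an orthonormal basis of $H^0(X,\oL^n)$ for the $L^2$ product given by $\mathfrak h$ and $\omega$. By Riemann--Roch, $N=n\deg\oL+O(1)$. The \textit{Bergman determinantal point process} is the random point $(x_1,\dots,x_N)\in X^N$ with density
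$$\frac1{N!}\big|\det\big(s_i(x_j)\big)_{1\le i,j\le N}\big|^2$$
with respect to $\omega^{\otimes N}$. Its $r$-point correlation function is $\det\big(K(x_i,x_j)\big)_{1\le i,j\le r}$, where $K(x,y):=\sum_{i\le N}s_i(x)\otimes\overline{s_i(y)}$ is the Bergman kernel.

The \textit{Green function} $G$ is the symmetric function on $X\times X$ determined by
$$\frac i\pi\partial\overline\partial\, G(x,\cdot)=\delta_x-\omega\qquad\text{and}\qquad\int_XG(x,\cdot)\,\omega=0.$$
For a real symmetric function $f$ on $X\times X$, set
$$U(f):=\sum_{j\ne k}f(x_j,x_k).$$
The \textit{Green energy} is $\oE_N:=U(G)$.

\begin{theorem}\label{thm-main}
As $N\to\infty$, we have
$$\bE(\oE_N)=\frac12N\log N+O(N),\qquad \Var(\oE_N)=\Big(\log2-\frac{\pi^2}{24}\Big)N+O(1),$$
and
$$\frac{\oE_N-\bE(\oE_N)}{\sqrt{\Var(\oE_N)}}\longrightarrow\mathcal N(0,1)\quad\text{in law}.$$
\end{theorem}

This is \cite[Theorem 1.1]{Wu}, with $O(1)$ in place of $O(\log^2N)$ in the variance. In \cite{Wu}, the second moment is expanded in correlation functions of order two, three and four. The resulting integrals are estimated one at a time, and all contributions larger than $N$ cancel at the end. The higher cumulants of $\oE_N$ are then bounded through a combinatorial identity which produces finite differences of $G$ and so compensates for its long range.

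We avoid both steps. The variance of $U(f)$ is the squared norm of a vector with explicit coordinates in the basis of Slater determinants. This gives an exact formula with three terms, each of which is $O(N)$ for $f=G$. The only one that feels the long range of $G$ is a quadratic form, which equals an integral of the heat trace up to a factor $1+O(1/N)$. The rest is local and reduces to one Gaussian integral. Next, we cut $G$ at the heat time $\tau=N^{-1}\log N$. By the same formula, the long-range part has variance $O(1/\tau)=o(N)$ and can be discarded. The cumulants of the short-range part are bounded by taking absolute values. In particular, we neither use nor reprove the bound for the cumulants of the whole energy in \cite[Theorem 6.1]{Wu}. Our analytic inputs are the published expansions of the Bergman kernel and the heat kernel, stated in Section \ref{sec-pre}.

\medskip

Several of the ingredients have a history. The expansion behind Proposition \ref{prop-exact} is the Slater--Condon rule of Hartree--Fock theory \cite{Con,Sla}. For stationary projection processes, a related variance formula in Fourier variables is due to Frommer--Hanke \cite{FH}. Donaldson \cite{Don} proposed approximating the heat operator by the operator with kernel $|K|^2/N$, and norm estimates were proved by Liu--Ma \cite{LM} and Ioos--Kaminker--Polterovich--Shmoish \cite{IKPS}. Lemma \ref{lem-heat} is a version of their estimates with relative error. The splitting of $G$ is Ewald's \cite{Ewa}. The diagram formula for cumulants is known \cite{FGY,Wu}, and cumulant bounds of volume order are a standard route to Gaussian limits for short-range statistics \cite{BYY}. The cyclic integrals of Lemma \ref{lem-cycle} also occur in \cite{Wu}, where they are localized as here but evaluated differently. We prove all of these statements in the form we need.

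The constant $\log2-\pi^2/24$ is the excess specific heat of the planar one-component plasma at the determinantal temperature, found by Jancovici \cite{Jan}. For related limit theorems, see Michelen--Yakir \cite{MY} on the logarithmic energy of random zeros, and Chafa\"i--Garc\'ia-Zelada--Xu \cite{CGX} on linear statistics of the spherical ensemble with logarithmic singularities.

\medskip
\noindent\textbf{Some notation.}
We give $X$ the conformal metric with area form $\omega$, and write $d$ for its distance and $\Delta\ge0$ for its Laplacian. Integrals over $X^r$ are taken with respect to $\omega^{\otimes r}$, and integrals over $\C^r$ with respect to Lebesgue measure. Throughout, $N$ is large. The constants in $\lesssim$ and $O(\cdot)$ depend only on $(X,\oL,\mathfrak h)$ and on the indicated subscripts, and $O(N^{-\infty})$ means $O_m(N^{-m})$ for every $m$. Using a measurable unitary frame of $\oL^n$, we regard sections and $K$ as scalar functions. Neither $|K|$ nor a product of kernels along a cycle depends on the frame.

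\section{An auxiliary integral in the plane}

Given four points and a symmetric function $f$ of two variables, let $f_{ij}$ be its value at the $i$-th and $j$-th points. We shall meet the two bilinear expressions
$$\sA(f,g):=f_{12}g_{13}-f_{12}g_{34},\qquad \sB(f,g):=f_{12}g_{12}-2f_{12}g_{13}+f_{13}g_{24},$$
and we abbreviate $\sA(f):=\sA(f,f)$ and $\sB(f):=\sB(f,f)$. Let
$$\sk(u,v):=e^{-\frac\pi2(|u|^2+|v|^2-2u\overline v)}$$
be the Bergman kernel of the plane, so that $|\sk(u,v)|^2=e^{-\pi|u-v|^2}$. For a function $\Phi$ of $(u_1,\dots,u_4)\in\C^4$, we fix $u_1=0$ and integrate in the other three variables:
$$\oC_0[\Phi]:=\int_{\C^3}\Phi\cdot\sk(u_1,u_2)\sk(u_2,u_3)\sk(u_3,u_4)\sk(u_4,u_1).$$

\begin{lemma}\label{lem-flat}
Let $\rho\in\R$ and $\Lambda(u,v):=\log|u-v|+\rho$. Then
$$\oC_0[\sA(\Lambda)]=0\qquad\text{and}\qquad\oC_0[\sB(\Lambda)]=\frac{\pi^2}{48}.$$
\end{lemma}

\begin{proof}
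We begin with the Gaussians $\gamma^s(u,v):=e^{-\pi s|u-v|^2}$, $s\ge0$. The product of the four kernels is $e^{-\pi(|u_2|^2+|u_3|^2+|u_4|^2-u_2\overline u_3-u_3\overline u_4)}$. Recall that $\int e^{-\pi\sum H_{ij}u_i\overline u_j}=1/\det H$ whenever $H+H^*>0$. Thus $\oC_0$ takes the value $1/\det H$ on $\gamma^s_{12}\gamma^t_{12}$, $\gamma^s_{12}\gamma^t_{13}$, $\gamma^s_{12}\gamma^t_{34}$ and $\gamma^s_{13}\gamma^t_{24}$, where $H$ is respectively
$$\left(\begin{smallmatrix}1+s+t&-1&0\\0&1&-1\\0&0&1\end{smallmatrix}\right),\quad
\left(\begin{smallmatrix}1+s&-1&0\\0&1+t&-1\\0&0&1\end{smallmatrix}\right),\quad
\left(\begin{smallmatrix}1+s&-1&0\\0&1+t&-1-t\\0&-t&1+t\end{smallmatrix}\right),\quad
\left(\begin{smallmatrix}1+t&-1&-t\\0&1+s&-1\\-t&0&1+t\end{smallmatrix}\right).$$
With $\alpha:=s/(1+s)$ and $\beta:=t/(1+t)$, these determinants are $(1+s)(1+t)$ times $1-\alpha\beta$, $1$, $1$ and $1+\alpha\beta$. Hence
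$$\oC_0[\sA(\gamma^s,\gamma^t)]=0,\qquad\oC_0[\sB(\gamma^s,\gamma^t)]=(1-\alpha)(1-\beta)\frac{2\alpha^2\beta^2}{1-\alpha^2\beta^2}.$$
In particular, both vanish when one of the two arguments is the constant $\gamma^0=1$.

Frullani's formula with $a:=\pi e^{-2\rho}$ gives
$$\Lambda=\frac12\int_0^\infty\big(e^{-as}-\gamma^s\big)\frac{\dd s}s.$$
For fixed $(u,v)$ the integrand has constant sign, so Fubini's theorem applies when we insert this into $\oC_0$. The terms containing $e^{-as}$ or $e^{-at}$ drop out. We get $\oC_0[\sA(\Lambda)]=0$ and, since $\dd s/s=\dd\alpha/(\alpha(1-\alpha))$,
\[
\oC_0[\sB(\Lambda)]=\frac12\int_0^1\!\!\int_0^1\frac{\alpha\beta}{1-\alpha^2\beta^2}\,\dd\alpha\,\dd\beta=\frac12\sum_{m\ge1}\frac1{(2m)^2}=\frac{\pi^2}{48}.\qedhere
\]
\end{proof}

\section{Preliminaries on the Bergman kernel and the heat kernel}\label{sec-pre}

In this section, we recall the expansions of the two kernels and draw two consequences from them, Lemmas \ref{lem-cycle} and \ref{lem-heat}.

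Near $x\in X$, we use geodesic normal coordinates $z\in T_xX\simeq\C$ and trivialize $\oL^n$ by parallel transport along the geodesics from $x$. The next result is due to Dai--Liu--Ma \cite[Proposition 4.1 and Theorem 4.18$'$]{DLM}. See also \cite[Theorem 4.2.1]{MM}, and \cite[Remark 4.1.26]{MM} for the vanishing of the term of order $n^{-1/2}$. We have rescaled the metric to area one.

\begin{proposition}\label{prop-dlm}
Put $\nu:=n\deg\oL$. There are $\epsilon,c>0$ and $M\ge2$ such that, uniformly in $x\in X$ and $|z|,|w|\le\epsilon$,
$$\big|K(z,w)-\nu\,\sk(\sqrt\nu z,\sqrt\nu w)\big|\lesssim\big(1+\sqrt\nu|z|+\sqrt\nu|w|\big)^Me^{-c\sqrt\nu|z-w|}+O(\nu^{-\infty}).$$
Moreover, for each fixed $\delta>0$, we have $K(x,y)=O(\nu^{-\infty})$ uniformly for $d(x,y)\ge\delta$.
\end{proposition}

Since $\nu=N+O(1)$, replacing $\nu$ by $N$ causes an error of the same form. Since $X$ is bounded, the terms $O(N^{-\infty})$ are absorbed by any polynomial weight. So for all $m\geq 0$ and $|u|,|v|\le\epsilon\sqrt N$,
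\begin{equation}\label{K-local}
K\Big(\frac u{\sqrt N},\frac v{\sqrt N}\Big)=N\sk(u,v)+O_m\Big((1+|u|+|v|)^M(1+|u-v|)^{-m}\Big).
\end{equation}
Taking $u=0$, we find on all of $X\times X$, with $d=d(x,y)$,
\begin{equation}\label{K-global}
|K|\lesssim_mN\big(1+\sqrt Nd\big)^{-m},\qquad|K|^2=N^2e^{-\pi Nd^2}+O_m\Big(N\big(1+\sqrt Nd\big)^{-m}\Big).
\end{equation}
In particular, $K(x,x)=N+O(1)$.

Let $p_t(x,y)$ be the kernel of $e^{-t\Delta}$. It is positive and symmetric, and $\int_Xp_t(x,\cdot)=1$. Let $0<\lambda_1\le\lambda_2\le\cdots$ be the non-zero eigenvalues of $\Delta$, with real orthonormal eigenfunctions $\phi_1,\phi_2,\dots$ We use the Minakshisundaram--Pleijel expansion \cite[Theorems 2.26 and 2.30]{BGV}.

\begin{proposition}\label{prop-mp}
There are smooth functions $a_j$ on $X\times X$, supported in a small neighbourhood of the diagonal, with $a_0=1+O(d^2)$ and the following property. For every $m$ there is $J$ such that, for $0<t\le1$,
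$$\Big\|p_t-\frac{e^{-d^2/4t}}{4\pi t}\sum_{j=0}^Jt^ja_j\Big\|_{C^1(X\times X)}\lesssim_mt^m.$$
\end{proposition}

It follows that for $0<t\le1$,
\begin{equation}\label{heat}
p_t=\frac{e^{-d^2/4t}}{4\pi t}+O_m\Big(\big(1+d/\sqrt t\big)^{-m}\Big),\qquad Z(t):=\sum_{j\ge1}e^{-t\lambda_j}=\frac1{4\pi t}+O(1),
\end{equation}
and $|\nabla_xp_t|\lesssim t^{-3/2}$. The gradient bound also holds for $t\ge1$, where $\nabla_xp_t$ decays exponentially because $\lambda_1>0$.

The equation for the Green function reads $\Delta G(x,\cdot)=-2\pi(\delta_x-1)$. Hence $G=G_0$, where for $\tau\ge0$ we set
\begin{equation}\label{G-tau}
G_\tau:=-2\pi\int_\tau^\infty(p_t-1)\,\dd t=-2\pi\sum_{j\ge1}\frac{e^{-\tau\lambda_j}}{\lambda_j}\,\phi_j\otimes\phi_j.
\end{equation}

The function $G$ is smooth off the diagonal. In a holomorphic coordinate $\zeta$, it is the sum of $\log|\zeta(y)-\zeta(y')|$ and a smooth symmetric function \cite[Chapter II]{Lang}. Choose $\zeta$ centered at $x$, with $\omega=(1+O(|\zeta|^2))\frac i2\dd\zeta\wedge\dd\overline\zeta$. After a rotation, the change from geodesic coordinates $z$ to $\zeta$ has differential $\mathrm{Id}+O(|z|^2)$. Taylor's formula then gives, in geodesic coordinates and after decreasing $\epsilon$,
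\begin{equation}\label{G-local}
G(z,w)=\log|z-w|+\rho_x+\ell_x(z+w)+O(|z|^2+|w|^2)\quad\text{for }|z|,|w|\le\epsilon.
\end{equation}
Here $\rho_x$ is a real number and $\ell_x$ a real linear form. By compactness, they and the remainder are bounded uniformly in $x$. We put
$$\tG:=G+\tfrac12\log N=\log\big(\sqrt Nd\big)+O(1).$$

For a function $\Phi$ on $X^4$, define
$$\oC[\Phi]:=\int_{X^4}\Phi\cdot K(x_1,x_2)K(x_2,x_3)K(x_3,x_4)K(x_4,x_1).$$

\begin{lemma}\label{lem-cycle}
We have $\oC[\sA(\tG)]=O(1)$ and $\oC[\sB(\tG)]=\frac{\pi^2}{48}N+O(1)$.
\end{lemma}

\begin{proof}
Fix $x_1=x$, and let $\Lambda$ be as in Lemma \ref{lem-flat} with $\rho=\rho_x$. By that lemma, it is enough to show the following for $i\ne j$ and $k\ne l$: the integral over $x_2,x_3,x_4$ in $\oC[\tG_{ij}\tG_{kl}]$ equals $N\oC_0[\Lambda_{ij}\Lambda_{kl}]+O(1)$, uniformly in $x$.

By \eqref{K-global}, the region where some point is farther than $\epsilon$ from $x$ contributes $O(N^{-\infty})$. On the remaining region, let $u_a/\sqrt N$ be the coordinate of $x_a$, so $u_1=0$, and put $R:=1+|u_2|+|u_3|+|u_4|$. With indices modulo $4$, we have $R\lesssim\prod_a(1+|u_a-u_{a+1}|)$. The density of $\omega$ in geodesic coordinates is $1+O(|z|^2)$. So by \eqref{K-local}, the product of the four kernels and the three area forms has density
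$$N\prod_{a=1}^4\sk(u_a,u_{a+1})+O_m(R^{-m})$$
with respect to Lebesgue measure on $\C^3$, for every $m$. Since $R\lesssim\sqrt N$, \eqref{G-local} gives
$$\tG_{ij}\tG_{kl}=\Lambda_{ij}\Lambda_{kl}+\frac{\Lambda_{ij}\,\ell_x(u_k+u_l)+\Lambda_{kl}\,\ell_x(u_i+u_j)}{\sqrt N}+O\Big(\frac{R^2}N\big(1+|\Lambda_{ij}|+|\Lambda_{kl}|\big)\Big).$$
Multiply the last two displays and integrate. The logarithms are locally square integrable and $\prod_a\sk(u_a,u_{a+1})$ has Gaussian decay in $R$, so the error terms contribute $O(1)$. The term in $N^{-1/2}$ is odd under $u\mapsto-u$, while $\prod_a\sk(u_a,u_{a+1})$ and the domain are invariant, so it integrates to zero. In the main term, extending the domain to $\C^3$ costs $O(N^{-\infty})$.
\end{proof}

Let $P$ be the orthogonal projection of $L^2(X,\oL^n)$ onto $H^0(X,\oL^n)$, whose kernel is $K$, and let $Q:=1-P$. Functions act on sections by multiplication. We define a bounded operator $S\ge0$ on $L^2(X)$ by
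\begin{equation}\label{def-S}
\lp S\phi,\phi\rp:=\|Q\phi P\|_\HS^2=\|\phi P\|_\HS^2-\|P\phi P\|_\HS^2=\frac12\int_{X^2}|\phi(x)-\phi(y)|^2|K(x,y)|^2,
\end{equation}
where $\|\cdot\|_\HS$ is the Hilbert--Schmidt norm. The last equality uses $\int_X|K(x,\cdot)|^2=K(x,x)$.

\begin{lemma}\label{lem-heat}
Put $t_0:=1/(4\pi N)$ and $S_0:=N(1-e^{-t_0\Delta})$. There is a constant $C$ such that
$$(1-C/N)\,S_0\le S\le(1+C/N)\,S_0$$
as quadratic forms on $L^2(X)$. In particular, $S\lesssim\Delta$.
\end{lemma}

\begin{proof}
The form $\lp S_0\phi,\phi\rp$ is the last integral in \eqref{def-S} with $Np_{t_0}$ in place of $|K|^2$. By \eqref{K-global} and \eqref{heat}, these two kernels have the same leading term $N^2e^{-\pi Nd^2}$, and
$$\big|\lp(S-S_0)\phi,\phi\rp\big|\lesssim q(\phi):=N\int_{X^2}|\phi(x)-\phi(y)|^2\big(1+\sqrt Nd(x,y)\big)^{-5}.$$
As $\int_X(1+\sqrt Nd(x,\cdot))^{-5}\lesssim1/N$, we have $q(\phi)\lesssim\|\phi\|_2^2$.

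For smooth $\phi$ there is a second bound. Every $y$ can be written $\exp_xv$ with $|v|=d(x,y)$, and the Jacobian of $\exp_x$ is bounded for $|v|\le\operatorname{diam}X$. By Cauchy--Schwarz along the geodesic,
$$q(\phi)\lesssim N\int_0^1\!\!\int_X\int_{T_xX}\big|\nabla\phi(\exp_xsv)\big|^2\frac{|v|^2}{(1+\sqrt N|v|)^5}\,\dd v\,\omega(x)\,\dd s.$$
The geodesic flow preserves $|v|$ and the measure $\dd v\,\omega(x)$ on $TX$. We may therefore replace $\exp_xsv$ by $x$, which gives $q(\phi)\lesssim N^{-1}\|\nabla\phi\|_2^2$.

Now write $\phi=\phi'+\phi''$, where $\phi'$ is the spectral projection of $\phi$ onto the eigenvalues at most $N$. Applying the second bound to $\phi'$ and the first to $\phi''$, we get
\[
q(\phi)\le2q(\phi')+2q(\phi'')\lesssim\sum_{j\ge1}\min(\lambda_j/N,1)\,|\lp\phi,\phi_j\rp|^2\lesssim N^{-1}\lp S_0\phi,\phi\rp.\qedhere
\]
\end{proof}

\section{Expectation and variance}

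The expectation follows directly from \eqref{K-global}. For the variance we treat $G$ and its long-range parts $G_\tau$ together.

\begin{theorem}\label{thm-exp}
We have $\bE(\oE_N)=\frac12N\log N+O(N)$.
\end{theorem}

\begin{proof}
The two-point correlation function is $K(x,x)K(y,y)-|K(x,y)|^2$. Since $G$ has mean zero in each variable and $\int_{X^2}|K|^2=N$,
$$\bE(\oE_N)=\int_{X^2}G(x,y)\big(K(x,x)-N\big)\big(K(y,y)-N\big)+\frac12N\log N-\int_{X^2}\tG\,|K|^2.$$
The first integral is $O(1)$. By \eqref{K-global}, the last one is at most a constant times
$$N\int_\C\big(1+\big|\log|u|\big|\big)(1+|u|)^{-4}=O(N)$$
in absolute value.
\end{proof}

\begin{theorem}\label{thm-var}
We have
$$\Var(\oE_N)=\Big(\log2-\frac{\pi^2}{24}\Big)N+O(1)\qquad\text{and}\qquad\Var U(G_\tau)\lesssim\frac1\tau\quad\text{for }0<\tau\le\frac12.$$
\end{theorem}

Both assertions come from one exact formula. For a real symmetric $f\in L^2(X\times X)$, let $K^f$ be the operator with kernel $f(x,y)K(x,y)$, and put
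$$V_f(x):=\int_Xf(x,y)K(y,y)\,\omega(y),\qquad D(f):=\lp(S\otimes S)f,f\rp.$$

\begin{proposition}\label{prop-exact}
For such $f$, we have
\begin{equation}\label{exact}
\Var U(f)=4\big\|Q(V_f-K^f)P\big\|_\HS^2+2D(f)-2\,\oC[\sB(f)].
\end{equation}
Moreover, $|\oC[\sB(f)]|\le D(f)$ and $\|QK^fP\|_\HS^2=\oC[\sA(f)]$. Adding a constant to $f$ changes neither $\oC[\sA(f)]$ nor $\oC[\sB(f)]$.
\end{proposition}

\begin{proof}
Complete $s_1,\dots,s_N$ to an orthonormal basis $(s_a)_{a\ge1}$ of $L^2(X,\oL^n)$, and set
$$f_{ij}^{ab}:=\lp f\cdot s_i\otimes s_j,\,s_a\otimes s_b\rp=f_{ji}^{ba}\qquad(i,j\le N).$$
The Slater determinants $s_{a_1}\wedge\dots\wedge s_{a_N}:=(N!)^{-1/2}\det(s_{a_i}(x_j))$ with $a_1<\dots<a_N$ are orthonormal, and the density of the process is $|\Psi|^2$ with $\Psi:=s_1\wedge\dots\wedge s_N$. Let $\Psi_i^a$ be $\Psi$ with the factor $s_i$ replaced by $s_a$, and let $\Psi_{ij}^{ab}$ be $\Psi$ with $s_i,s_j$ replaced by $s_a,s_b$. Multiplication by $U(f)$ commutes with antisymmetrization, so
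$$U(f)\Psi=2\sum_{i<j\le N}\ \sum_{a,b\ge1}f_{ij}^{ab}\,\Psi_{ij}^{ab}.$$
A term vanishes unless each of $a,b$ belongs to $\{i,j\}$ or exceeds $N$. The coefficient of $\Psi$ is $\lp U(f)\Psi,\Psi\rp=\bE\,U(f)$. Collecting the other terms gives
$$\big(U(f)-\bE\,U(f)\big)\Psi=2\sum_{i\le N<a}\ \sum_{j\le N}\big(f_{ij}^{aj}-f_{ij}^{ja}\big)\Psi_i^a+2\sum_{i<j\le N<a<b}\big(f_{ij}^{ab}-f_{ij}^{ba}\big)\Psi_{ij}^{ab}.$$
The squared norm of the left-hand side is $\Var U(f)$. By the definition of $K$, the inner sum over $j$ equals $\lp(V_f-K^f)s_i,s_a\rp$. Parseval's identity therefore yields
$$\Var U(f)=4\big\|Q(V_f-K^f)P\big\|_\HS^2+2\sum|f_{ij}^{ab}|^2-2W,\qquad W:=\sum f_{ij}^{ab}\,\overline{f_{ij}^{ba}},$$
where both sums run over all $i,j\le N<a,b$.

The map $\Theta\phi:=(\lp\phi s_i,s_a\rp)_{i\le N<a}$ from $L^2(X)$ to $\ell^2$ satisfies $\Theta^*\Theta=S$ by \eqref{def-S}, and $(f_{ij}^{ab})=(\Theta\otimes\Theta)f$. Hence $\sum|f_{ij}^{ab}|^2=D(f)$, and $|W|\le D(f)$ by Cauchy--Schwarz. Next, summing over $a,b$ first,
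$$W=\sum_{i,j\le N}\big\lp(Q\otimes Q)(f\cdot s_i\otimes s_j),\,f\cdot s_j\otimes s_i\big\rp.$$
Expand $Q\otimes Q=1-P\otimes1-1\otimes P+P\otimes P$ and sum over $i,j$. The two middle terms agree, and with $K_{ij}:=K(x_i,x_j)$ we obtain
$$W=\int_{X^2}f_{12}^2K_{12}K_{21}-2\int_{X^3}f_{12}f_{13}K_{12}K_{23}K_{31}+\int_{X^4}f_{13}f_{24}K_{12}K_{23}K_{34}K_{41}.$$
Since $P^2=P$, we can insert extra points into the first two cycles. So $W=\oC[\sB(f)]$, which proves \eqref{exact}. In the same way, as $K^f$ is self-adjoint,
$$\|QK^fP\|_\HS^2=\Tr(K^fPK^f)-\Tr(K^fPK^fP)=\oC[f_{12}f_{13}]-\oC[f_{12}f_{34}]=\oC[\sA(f)].$$
Finally, for constant $f$, both $QK^fP$ and the $f_{ij}^{ab}$ with $a,b>N$ vanish. This gives the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-var}]
We apply Proposition \ref{prop-exact} to $f=G_\tau$ with $0\le\tau\le1/2$, starting with two estimates valid for all such $\tau$.

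The function $\mathfrak b(y):=K(y,y)-N$ is $O(1)$ and has mean zero, and $V_f=-2\pi\Delta^{-1}e^{-\tau\Delta}\mathfrak b$ by \eqref{G-tau}. So Lemma \ref{lem-heat} gives
\begin{equation}\label{est-V}
\|QV_fP\|_\HS^2=\lp SV_f,V_f\rp\lesssim\lp\Delta V_f,V_f\rp\lesssim\|\mathfrak b\|_2^2=O(1).
\end{equation}
Inequalities between non-negative operators pass to their tensor squares. By Lemma \ref{lem-heat} and \eqref{G-tau},
\begin{align}
D(G_\tau)&=\big(1+O(N^{-1})\big)\,4\pi^2N^2\sum_{j\ge1}e^{-2\tau\lambda_j}\Big(\frac{1-e^{-t_0\lambda_j}}{\lambda_j}\Big)^2\nonumber\\
&=\big(1+O(N^{-1})\big)\,4\pi^2N^2\int_0^{t_0}\!\!\int_0^{t_0}Z(s+t+2\tau)\,\dd s\,\dd t.\label{est-D}
\end{align}

\medskip
\noindent\textbf{Case 1:} $\tau=0$. By \eqref{heat}, the double integral in \eqref{est-D} is $\frac{\log2}{2\pi}t_0+O(t_0^2)$. Hence $D(G)=\frac{\log2}2N+O(1)$. Since $\tG-G$ is constant, Lemma \ref{lem-cycle} gives
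$$\|QK^GP\|_\HS^2=\oC[\sA(\tG)]=O(1),\qquad\oC[\sB(G)]=\oC[\sB(\tG)]=\frac{\pi^2}{48}N+O(1).$$
Inserting these and \eqref{est-V} into \eqref{exact} proves the first assertion.

\medskip
\noindent\textbf{Case 2:} $\tau>0$. By \eqref{est-D} and \eqref{heat}, $|\oC[\sB(f)]|\le D(f)\lesssim Z(2\tau)\lesssim1/\tau$. The operator with kernel $K(x,y)f(y,y)$ takes values in the range of $P$, so it is annihilated by $Q$. Also $|\nabla_xf|\lesssim\int_\tau^\infty t^{-3/2}\,\dd t\lesssim\tau^{-1/2}$. Using \eqref{K-global}, we get
$$\|QK^fP\|_\HS^2\le\int_{X^2}|f(x,y)-f(y,y)|^2|K(x,y)|^2\lesssim\frac1\tau\int_{X^2}d^2|K|^2\lesssim\frac1\tau.$$
Together with \eqref{est-V} and \eqref{exact}, this proves the second assertion.
\end{proof}

\section{Cumulants of the short-range part}

Recall that the cumulants $\kappa_k(Y)$ of a random variable with finite moments are determined recursively by
\begin{equation}\label{cum}
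\bE(Y^k)=\sum_{\mathcal P}\prod_{I\in\mathcal P}\kappa_{|I|}(Y),
\end{equation}
where $\mathcal P$ runs over the partitions of $\{1,\dots,k\}$. We define the short-range part of $G$ by
$$F_\tau:=-2\pi\int_0^\tau p_t\,\dd t,\qquad\text{so that}\qquad G=F_\tau+G_\tau+2\pi\tau.$$

\begin{theorem}\label{thm-cum}
For $k\ge1$ and $1/N\le\tau\le1/2$, we have $\big|\kappa_k\big(U(F_\tau)\big)\big|\lesssim_kN(N\tau)^{2k-1}$.
\end{theorem}

\begin{proof}
A \textit{diagram} on a finite set $I$ consists of a partition $\oQ$ of $I\times\{1,2\}$ that separates $(i,1)$ from $(i,2)$ for every $i$, and a permutation $\sigma$ of the blocks of $\oQ$. We view it as a multigraph whose vertices are the blocks. For each $i\in I$, an $F$-edge joins the blocks $A_i\ni(i,1)$ and $B_i\ni(i,2)$. For each block $A$, a $K$-edge joins $A$ to $\sigma(A)$. The value of the diagram is
$$\mathcal J(\oQ,\sigma):=\sgn(\sigma)\int_{X^{\oQ}}\prod_{i\in I}F_\tau(x_{A_i},x_{B_i})\prod_{A\in\oQ}K(x_A,x_{\sigma(A)}).$$
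The estimate below shows that these integrals converge absolutely.

Expand $U(F_\tau)^{|I|}$, group the terms according to which particle indices coincide, and expand the determinants giving the correlation functions. This shows that $\bE\big(U(F_\tau)^{|I|}\big)$ is the sum of $\mathcal J$ over all diagrams on $I$. A diagram on $I$ is the same as a partition of $I$ together with a connected diagram on each part, and $\mathcal J$ is multiplicative over the parts. Comparing with \eqref{cum}, we see that $\kappa_k(U(F_\tau))$ is the sum of $\mathcal J$ over the connected diagrams on $\{1,\dots,k\}$. Their number depends only on $k$, so it suffices to bound one of them.

Put $w:=|F_\tau|+|K|/N$. We claim that
\begin{equation}\label{w-bound}
\sup_{x\in X}\int_Xw(x,\cdot)^q\lesssim_q\tau\qquad\text{for every }q\ge1.
\end{equation}
For $|K|/N$ this follows from \eqref{K-global} and $1/N\le\tau$. Since $0<p_t\lesssim1/t$ and $\int_Xp_t(x,\cdot)=1$, we have $\|p_t(x,\cdot)\|_q\lesssim t^{1/q-1}$. Minkowski's inequality then gives $\|F_\tau(x,\cdot)\|_q\lesssim_q\tau^{1/q}$, and the claim follows.

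Take a connected diagram with $r\le2k$ vertices. It has $r$ $K$-edges, at most $3k$ edges in all, and each loop is a factor $K(x,x)\lesssim N$. So its integrand is $\lesssim_kN^r\prod_ew_e$ in absolute value, where $e$ runs over the edges that are not loops and $w_e$ is the value of $w$ at the ends of $e$. At each point of $X^\oQ$, some spanning tree contains an edge with the largest $w_e$. Therefore
$$\prod_ew_e\le\sum_{\oT}\prod_{e\in\oT}w_e(1+w_e)^{3k},$$
the sum being over all spanning trees $\oT$. For each tree, we integrate out the leaves one after another. By \eqref{w-bound}, each of the $r-1$ edges gives a factor $O_k(\tau)$. Hence
\[
|\mathcal J(\oQ,\sigma)|\lesssim_kN^r\tau^{r-1}\le N(N\tau)^{2k-1}.\qedhere
\]
\end{proof}

\section{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{thm-main}]
The expectation and the variance are given by Theorems \ref{thm-exp} and \ref{thm-var}. Since $\log2>\pi^2/24$, the standard deviation $\sigma_N$ of $\oE_N$ is of order $\sqrt N$. Take $\tau:=N^{-1}\log N$ and write
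$$\frac{\oE_N-\bE(\oE_N)}{\sigma_N}=Y_N+Y_N',\qquad Y_N:=\frac{U(F_\tau)-\bE\,U(F_\tau)}{\sigma_N},\quad Y_N':=\frac{U(G_\tau)-\bE\,U(G_\tau)}{\sigma_N}.$$
By Theorem \ref{thm-var}, $\bE(|Y_N'|^2)\lesssim1/\log N\to0$. Consequently $\kappa_2(Y_N)=\Var(Y_N)\to1$, while $\kappa_1(Y_N)=0$. For $k\ge3$, Theorem \ref{thm-cum} gives
$$|\kappa_k(Y_N)|\lesssim_kN^{1-k/2}(\log N)^{2k-1}\longrightarrow0.$$
By \eqref{cum}, the moments of $Y_N$ converge to those of $\mathcal N(0,1)$, so $Y_N\to\mathcal N(0,1)$ in law. As $Y_N'\to0$ in probability, $Y_N+Y_N'$ has the same limit.
\end{proof}

\end{document}
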